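\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{times,amsmath,amssymb,amsthm,algorithm,microtype}
\usepackage[noend]{algpseudocode}
\usepackage[hidelinks]{hyperref}

\newcommand{\defn}[1]{\emph{\textbf{#1}}}
\newcommand{\myparagraph}[1]{\smallskip\noindent{\bf #1.}}
\newcommand{\tm}{\mathrm{time}}
\newcommand{\key}{\mathrm{key}}
\newcommand{\best}{\mathrm{top}}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Shortest Paths with a Linear Number of Writes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In many nonvolatile memories a write is far more expensive than a read. On a graph with $n$ vertices and $m$ edges, breadth-first search, depth-first search and minimum spanning trees can be computed with $O(n)$ writes and a near-linear number of reads. No such algorithm was known for single-source shortest paths: the previous bounds are either $O(m)$ writes, or $O(n)$ writes and $O(nm/M)$ reads with a small symmetric memory of $M$ words. In this paper we close this gap. First, we show that shortest paths with nonnegative real weights can be computed with $O(n)$ writes, which is optimal, and $O(m\log n+n\log^{1+\eps}n)$ expected reads, for any fixed $\eps>0$ and with $M=O(1)$. The input is an undirected graph given by adjacency arrays, or a directed graph given by arrays of incoming and outgoing edges. Next, we give a deterministic algorithm for sorted arrays with $O(n)$ writes, $O((m+n)\log^4 n)$ reads and $M=O(\log n)$. Finally, for directed graphs given by their outgoing edges alone, we present a trade-off between reads and writes. It gives near-linear reads with $O(n\log^2 n)$ writes. When a write costs as much as $\omega$ reads, it also gives total cost $O(m)$ whenever $m\ge\omega n^{1+\eps}$.
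\end{abstract}

\section{Introduction}\label{sec:intro}

Nonvolatile memories such as phase-change memory store a bit as the physical state of a material. Sensing that state is cheap, whereas changing it takes more time and energy and wears out the cell. The Asymmetric RAM~\cite{BFGGS15,BFGGS16} models such a memory by charging $1$ for a read and $\omega\ge1$ for a write, outside of a small symmetric memory of $M$ words. An ideal algorithm in this model writes no more than a constant times the size of its output, and reads not much more than its input.

For graph problems with one output value per vertex, this means $O(n)$ writes and a number of reads close to $m$. Breadth-first and depth-first search meet this goal, because they write only when they enter or leave a vertex. Dijkstra's algorithm~\cite{Dijkstra59} does not. \emph{Every edge can lower the tentative distance of its head,} and can thereby change which vertex should be settled next. Even a priority queue with one write per operation therefore makes $\Theta(m)$ writes in the worst case. The question we study is whether shortest paths can be computed with $O(n)$ writes without giving up near-linear running time.

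\myparagraph{Related Work}
Blelloch et al.~\cite{BFGGS15} observed that balanced search trees give priority queues with $O(1)$ writes per operation. In a later paper~\cite{BFGGS16} they studied graph problems. They obtained cost $O(\omega n+m)$ for breadth-first search, depth-first search and their applications, and $O(\omega n+m\log n)$ for minimum spanning trees. They singled out priority-first search as harder to perform optimally, and for single-source shortest paths they proved the bound
\begin{equation}\label{eqn:old}
O\Big(\min\big\{\,\omega n+nm/M,\;\; \omega(m+n\log n),\;\; \omega m+m\log n\,\big\}\Big).
\end{equation}
The last two terms come from Fibonacci heaps~\cite{FT87} and from search trees. The first comes from \emph{phased Dijkstra}, which keeps about $M$ keys in the small memory and rescans the graph when they run out. It makes $O(n)$ writes, but its read bound is near-linear only when $M$ is close to $n$. Gu et al.~\cite{GSB18} evaluated phased Dijkstra experimentally. Other work on write-efficient algorithms has covered parallel algorithms~\cite{BBF16}, connectivity oracles~\cite{BBF18} and linear algebra~\cite{Carson16}. To our knowledge, the bound in Equation~\ref{eqn:old} has not been improved.

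In the symmetric setting, recent algorithms are faster than Dijkstra's on sparse directed~\cite{DMMSY25,DMSY26} and undirected~\cite{GHM26} graphs. Their analyses bound the writes only by the running time, which is at least $m$. Elmasry et al.~\cite{EHK15} studied shortest paths in small working space. That is a different resource, since a small space can be overwritten many times.

The work closest to ours in technique is the quantum algorithm of D\"urr et al.~\cite{DHHM06}. It splits the settled vertices into groups whose sizes are powers of two, and for a group of size $K$ it keeps the $K$ best outgoing edges with distinct heads. We use a top-down form of this decomposition. Its lists contain $\Theta(n\log n)$ entries over the whole run, so writing them down is too expensive for an $O(n)$ bound. We also use two ideas from succinct data structures: describing a list relative to a parent list, and adding long jumps to speed up decoding. Both are due to Chazelle~\cite{Chazelle88} (see also~\cite{CLP11}).

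\myparagraph{Our Results}
We first give a Las Vegas algorithm that makes $O(n)$ writes in the worst case and $O(m\log n+n\log^{1+\eps}n)$ reads in expectation, with $M=O(1)$ (Theorem~\ref{thm:main}). The number of writes is optimal because the output has $n$ words. The total cost is
\[
O\big(\omega n+m\log n+n\log^{1+\eps}n\big).
\]
For $m\ge n\log^\eps n$ this replaces the term $\omega m$ in the search-tree bound by $\omega n$, and matches the bound quoted above for minimum spanning trees. The same algorithm carries out other priority-first searches, such as Prim's algorithm and bottleneck paths.

The algorithm never stores a tentative distance for each vertex. For each dyadic window of $K$ steps it keeps a list of $O(K)$ vertices that are next in line, and it recomputes their keys when it needs them. The main difficulty is to create these lists with $O(1)$ \emph{bits} per entry, although an entry may be any vertex of the graph and may be reached by many edges. We remove duplicates without marking vertices, by letting every vertex choose one incoming edge through read-only probes. We then store just enough to repeat a short piece of the search that found this edge.

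Next, we show that randomization is not needed if the arrays of incoming edges are sorted and $M=O(\log n)$. The number of writes stays $O(n)$, and the number of reads becomes $O((m+n)\log^4n)$ (Theorem~\ref{thm:det}).

Both algorithms look at the incoming edges of a vertex. This is no restriction for undirected graphs, but a directed graph might be given by outgoing edges only. For this case we give an algorithm with $O((m+kn)\log_kn)$ reads and $O(kn\log(2+\frac m{kn})\log_kn)$ writes in expectation, for any $2\le k\le n$ (Theorem~\ref{thm:out}). This falls short of $O(n)$ writes by two logarithmic factors when $k=2$. With a large $k$, however, its total cost is $O(m)$ for all $m\ge\omega n^{1+\eps}$. For small $M$, Equation~\ref{eqn:old} gives only $O(m\min\{\omega,n/M\})$ in this range.

\section{Preliminaries and Models}\label{sec:prelims}

This section fixes the model and the notation, and collects the standard tools that we use.

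\myparagraph{The Asymmetric RAM model}
We use the $(M,\omega)$-ARAM of~\cite{BFGGS16}, with words of $\Theta(\log n)$ bits. The input and the output reside in the large memory. A \defn{write} is a store to the large memory. For brevity we call every other step a \defn{read}, including the steps that touch only the small memory. The cost of an algorithm is the number of reads plus $\omega$ times the number of writes, so our bounds hold for both cost measures of~\cite{BFGGS16}. An edge weight or a sum of weights occupies one word, and such words are only copied, added and compared. A random integer from a range of polynomial size can be drawn in one step. Unless stated otherwise, $M=O(1)$. Logarithms are to base $2$.

\myparagraph{Shortest paths}
The input is a directed graph on vertices $0,\dots,n-1$ with $m$ edges, nonnegative weights $w$, no loops or parallel edges, and a source $s$. Every vertex has an \defn{out-array} of its outgoing edges and, except in Section~\ref{sec:out}, an \defn{in-array} of its incoming edges. An entry holds the other endpoint and the weight. The arrays may be in any order, and there are no pointers between them. The adjacency arrays of an undirected graph serve as both kinds. The output is the distance $d(v)$ and a parent in a shortest-path tree for every reachable $v$.

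Let $D=\max\{1,\lceil m/n\rceil\}$, so that $D\le n$ and $nD\le m+n$. We think of each out-array as cut into \defn{blocks} of $D$ consecutive entries, the last of which may be shorter. There are at most $n+m/D\le 2n$ blocks.

Dijkstra's algorithm \defn{settles} vertices one at a time. We write $\tm(v)$ for the moment at which $v$ is settled, with $\tm(s)=-1$, and $\tm(v)=\infty$ while $v$ is unsettled. Once $u$ is settled, an edge $(u,v)$ makes the \defn{offer} $(d(u)+w(u,v),u,v)$. Offers are compared lexicographically, so different edges make different offers. The \defn{frontier} $F_t$ consists of the vertices $v$ with $\tm(v)\ge t$ that have an edge $(u,v)$ with $\tm(u)<t$. For such a vertex, $\key_t(v)$ is the least offer of these edges. The next vertex to be settled is the one with the least key, and this key gives its distance and its parent. We store $\tm(v)$, $d(v)$ and the parent of $v$, but $\key_t(v)$ is only a definition.

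\myparagraph{Packed sequences}
A bit string that is generated from left to right can be collected in a one-word buffer, so that $N$ bits take $O(1+N/\log n)$ writes. Babenko et al.~\cite[Lemma 2.3]{BGKS15} show that a packed string of $N$ bits can be extended in $O(1+N/\log n)$ steps to a structure that finds the $j$-th zero or the $j$-th one in constant time. This requires tables, shared by all strings, that are built in $o(n)$ steps. We use two consequences. The second is the Elias--Fano code~\cite{Elias74}.

\begin{lemma}\label{lem:packed}
The following sequences can be stored as they are generated.
\begin{enumerate}\itemsep=0in
\item[(a)] Nonnegative integers $c_1,\dots,c_p$ with sum $N$, using $O(1+p+N)$ reads and $O(1+(p+N)/\log n)$ writes. Given $1\le j\le N$, we can then find in $O(1)$ reads the index $i$ with $c_1+\dots+c_{i-1}<j\le c_1+\dots+c_i$, the offset $j-(c_1+\dots+c_{i-1})$, and $c_i$.
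\item[(b)] An increasing sequence of $p$ integers in $[0,2^zU)$, where $1\le z=O(\log n)$, using $O(1+p+U)$ reads and $O(1+(pz+U)/\log n)$ writes. Any term can then be retrieved in $O(1)$ reads.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), store $1^{c_1}0\cdots1^{c_p}0$. If the $j$-th one is at position $y$, then $i=y-j+1$, and the positions of zeros number $i-1$ and $i$ give the other two values. For (b), pack the low $z$ bits of all terms. Use (a) to store, for each of the $U$ possible values of the high bits, the number of terms with that value.
\end{proof}

\myparagraph{Hashing}
Let $T$ be the least power of two greater than $2n$, and let $P$ be a prime with $8T\le P\le16T$. A linear sieve~\cite{GM78} finds $P$ in $O(n)$ steps. By a \defn{hash function} we mean a uniformly random polynomial of degree at most $3$ modulo $P$. It occupies $O(1)$ words, and its values at any four distinct points are independent and uniform in $\{0,\dots,P-1\}$. If $X$ is a sum of $4$-wise independent indicator variables with mean $\nu>0$, then
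\begin{equation}\label{eqn:tail}
\Pr[X=0]\le\min\{1/\nu,\;4/\nu^2\}.
\end{equation}
Both bounds are trivial for $\nu<1$. Otherwise they follow from $\E(X-\nu)^2\le\nu$ and $\E(X-\nu)^4\le\nu+3\nu^2$.

\section{Shortest Paths with Linear Writes}\label{sec:main}

In this section we present the main algorithm. We first describe the lists that replace the priority queue. We then show how to determine a list without writing, and how to store it in few bits.

\subsection{Windows and Thresholds}\label{sec:windows}

Recomputing a key requires a scan of an in-array, so a vertex of high in-degree has to count as several vertices. The \defn{size} of $v$ is $\mu(v)=\max\{1,\lceil\mathrm{indeg}(v)/D\rceil\}$, and the size $\mu(X)$ of a set is the sum of the sizes of its vertices. A key can be recomputed in $O(\mu(v)D)$ reads, and the total size of all vertices is at most $2n$.

We run Dijkstra's algorithm on a line of time slots $0,\dots,T-1$. Slot $0$ is \defn{free}. At a free slot $t$ we stop if $F_t$ is empty. Otherwise we settle the vertex $v$ of least key and set $\tm(v)=t$. The next $\mu(v)-1$ slots are \defn{idle}, and slot $t+\mu(v)$ is free. Since $2n<T$, we stop before the line ends. Let $I_t$ be the distance from $t$ to the first free slot at or after $t$.

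A \defn{threshold} $\theta$ is either an offer or $\infty$. Define
\[
C_t(\theta)=\{v\in F_t:\key_t(v)<\theta\},\qquad
R_t(\theta)=I_t+\mu\big(\{v\in F_t:\key_t(v)\le\theta\}\big).
\]
Informally, $R_t(\theta)$ is the number of slots that are sure to be filled before any key above $\theta$ matters.

The \defn{windows} are the nodes of the complete binary tree of intervals whose root is $[0,T)$, at depth $0$, and whose leaves are the single slots. A threshold $\theta$ is \defn{good} for the window $[b,b+K)$ if
\[
\mu(C_b(\theta))\le32K\qquad\text{and}\qquad\big(\theta=\infty\ \text{ or }\ R_b(\theta)\ge K\big).
\]
When a window $W$ begins, we choose a good threshold $\theta$ for it and store the set $C_b(\theta)$ as a list $L(W)$. The list is never updated. The root has threshold $\infty$, which is good, and its list consists of the out-neighbors of $s$.

\begin{lemma}\label{lem:window}
Let $\theta$ be good for $W=[a,a+2K)$, and let $[b,b+K)$ be a child of $W$ whose first slot is reached.
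\begin{enumerate}\itemsep=0in
\item[(a)] Either $\theta=\infty$ or $R_b(\theta)\ge K$.
\item[(b)] If $\tm(v)\ge b$ and some edge $(u,v)$ with $\tm(u)<a$ makes an offer below $\theta$, then $v\in L(W)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Keys never increase, and a vertex leaves the frontier only by being settled. In an idle slot, $I_t$ drops by one and no vertex leaves. In a free slot, one vertex $v$ leaves and $I_t$ rises from $0$ to $\mu(v)-1$. In both cases $R_{t+1}(\theta)\ge R_t(\theta)-1$. As $b-a\le K$, this proves (a). In (b) we have $v\in F_a$ and $\key_a(v)<\theta$.
\end{proof}

\begin{lemma}\label{lem:leaf}
Let $t$ be a free slot and let $\theta$ be good for $[t,t+1)$. If $C_t(\theta)\neq\emptyset$, then it contains the vertex of least key. Otherwise, either $\theta=\infty$ and $F_t=\emptyset$, or $\theta$ is itself the least key.
\end{lemma}
\begin{proof}
Only the case $C_t(\theta)=\emptyset$ and $\theta\ne\infty$ needs an argument. Here $R_t(\theta)\ge1$ and $I_t=0$, so some key is at most $\theta$, while no key is below $\theta$.
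\end{proof}

Algorithm~\ref{alg:main} outlines the computation. It keeps one record for each depth, describing the window of that depth that contains the current slot. It also appends the blocks of each settled vertex to a global array, and notes the length of this array at every slot. No recursion stack is needed.

\begin{algorithm}[t]
\caption{\textsc{Linear-Write Dijkstra}}\label{alg:main}
\textbf{Input:} A graph with nonnegative weights and a source $s$
\begin{algorithmic}[1]
\State Settle $s$. Give the root the threshold $\infty$ and write out its list.
\State Draw the hash function $h$ that is used for storing lists.
\For{$t\leftarrow0,1,2,\dots$}
  \For{each window other than the root that begins at $t$, longest first}
    \State Run trials until one is accepted, giving a good threshold (Section~\ref{sec:threshold}).
    \State Store the threshold and the list in the record for this depth (Section~\ref{sec:store}).
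  \EndFor
  \If{slot $t$ is free}
    \State Find the least key from the record of $[t,t+1)$ (Lemma~\ref{lem:leaf}). If there is none, stop.
    \State Settle the vertex with this key and append its blocks to the block array.
  \EndIf
\EndFor
\end{algorithmic}
\end{algorithm}

\subsection{Finding a Threshold}\label{sec:threshold}

For the rest of this section, $W=[a,a+2K)$ is a window with good threshold $\theta$, and we are about to begin its child $W'=[b,b+K)$. An edge $(u,v)$ is \defn{old} if $\tm(u)<a$ and \defn{recent} if $a\le\tm(u)<b$. A left child has no recent edges. The recent edges fill a contiguous range of the block array, and we let $\beta$ be the number of these \defn{recent blocks}. A block is recent for at most one window of each depth, so the values $\beta$ at any one depth sum to at most $2n$. A \defn{pass} retrieves every vertex of $L(W)$ once, in order. We count passes separately until Section~\ref{sec:analysis}.

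Consider a proposed threshold $\theta'\le\theta$. An edge $(u,v)$ is \defn{active} if $\tm(u)<b$, $\tm(v)\ge b$, and its offer is below $\theta'$. This can be tested in $O(1)$ reads from either array that contains the edge. The set $C'=C_b(\theta')$ is exactly the set of heads of active edges. The test gives the same answer at all later moments, because the only change to $\tm$ is that $\infty$ is replaced by values that are at least $b$.

\myparagraph{Witnesses}
A vertex may have many active edges, and we cannot afford to mark it when we see the first one. Instead the vertex chooses one of them by a rule that anyone can repeat. Let $g$ be a hash function. The \defn{probe sequence} of a vertex $v$ with in-degree $\delta\ge1$ examines the positions
\[
g(1)\bmod\delta,\ \dots,\ g(\delta)\bmod\delta,\quad 0,\ 1,\ \dots,\ \delta-1
\]
of its in-array, and stops at the first active edge. That edge is the \defn{witness} of $v$. We write $\alpha_v$ for the number of active edges into $v$ and $\tau_v\le2\delta$ for the number of probes made. The next lemma shows that we can afford to run the sequence once for each active edge.

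\begin{lemma}\label{lem:probe}
Let $\theta'$ be fixed independently of $g$. Then $\E[\alpha_v\tau_v]\le13\,\mathrm{indeg}(v)$ for every $v\in C'$.
\end{lemma}
\begin{proof}
Write $\alpha=\alpha_v$, so $1\le\alpha\le\delta$. Each of the first $\delta$ positions holds an active edge with the same probability $p\ge\alpha\lfloor P/\delta\rfloor/P\ge\alpha/(2\delta)$, and these events are $4$-wise independent. By Equation~\ref{eqn:tail}, $\Pr[\tau_v>i]\le\min\{1,4/(ip)^2\}$ for $1\le i\le\delta$. Hence
\[
\sum_{i=0}^{\delta}\Pr[\tau_v>i]\le1+\int_0^\infty\min\Big\{1,\frac4{(xp)^2}\Big\}\,dx=1+\frac4p\le1+\frac{8\delta}\alpha .
\]
For $\delta<i<2\delta$ we have $\Pr[\tau_v>i]\le\Pr[\tau_v>\delta]\le\min\{1,16/\alpha^2\}\le4/\alpha$. In total $\E[\tau_v]\le1+12\delta/\alpha\le13\delta/\alpha$.
\end{proof}

A vertex of $C'$ is \defn{inherited} if its witness is old, and \defn{new} if its witness is recent. By Lemma~\ref{lem:window}(b), every inherited vertex is in $L(W)$. The following \defn{scan} therefore reports each vertex of $C'$ exactly once, unless it aborts.
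\begin{enumerate}\itemsep=0in
\item Make a pass. For each $v$ with $\tm(v)\ge b$, run its probe sequence, and report $v$ if it has an old witness.
\item For each active edge $(u,v)$ in a recent block, run the probe sequence of $v$, and report $v$ if $(u,v)$ is the witness. Abort as soon as this step has made more than $2000KD$ probes in all.
\end{enumerate}
Since $\mu(L(W))\le64K$, a scan takes one pass and $O((K+\beta)D)$ other reads. If it does not abort, it yields $\mu(C')$.

\myparagraph{Trials}
To propose a threshold we take the least key in a random sample of the frontier, as in size estimation by minimum hash values~\cite{Cohen97}. A \defn{trial} draws two fresh hash functions $f$ and $g$. Call a vertex $v$ \defn{sampled} if $8Kf(v)<\mu(v)P$. Because $P\ge8K$, this has a probability $p_v$ with
\[
\min\{1,\mu(v)/(8K)\}\le p_v\le\mu(v)/(4K).
\]
The trial proposes the minimum $\theta'$ of $\theta$ and the keys $\key_b(v)$ of all sampled $v\in F_b$.

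We compute $\theta'$ as the minimum of three kinds of values: $\theta$ itself, the keys $\key_b(v)$ of sampled $v\in L(W)$ with $\tm(v)\ge b$, and the offers of recent edges whose heads are sampled and unsettled. None of these is below $\theta'$. If $\theta'<\theta$, then $\theta'$ is the offer of a recent or an old edge, and in the latter case its head is in $L(W)$ by Lemma~\ref{lem:window}(b). So $\theta'$ is among the values.

The trial then runs a scan with $\theta'$ and $g$. It is \defn{accepted} if the scan does not abort, $\mu(C')\le32K$, and either $\theta'=\theta$ or $\mu(C')+\mu(y)\ge K$, where $y$ is the head named in the offer $\theta'$.

\begin{lemma}\label{lem:trial}
A trial takes two passes, $O((K+\beta)D)$ other reads and no writes. It is accepted with probability at least $3/8$, and in that case $\theta'$ is good for $W'$.
\end{lemma}
\begin{proof}
The cost is clear from the description. Suppose that the trial is accepted. If $\theta'=\theta$, then $\theta'$ is good by Lemma~\ref{lem:window}(a). Otherwise $\theta'=\key_b(y)$ and $y\notin C'$, so $R_b(\theta')\ge\mu(C')+\mu(y)\ge K$.

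For the probability, list $C_b(\theta)$ as $v_1,v_2,\dots$ by increasing key, and let $s_i=\mu(\{v_1,\dots,v_i\})$. Let $A$ be the event that some $v_i$ with $s_i<K$ is sampled. A union bound gives $\Pr[A]\le1/4$. If there is a least index $j$ with $s_j>32K$, let $B$ be the event that none of $v_1,\dots,v_j$ is sampled, and otherwise let $B$ be empty. If one of these $j$ vertices has $p_v=1$, then $\Pr[B]=0$. If not, the expected number that are sampled exceeds $4$, and $\Pr[B]\le1/4$ by Equation~\ref{eqn:tail}.

With probability at least $1/2$ neither event occurs. Fix such an $f$. If no $v_i$ is sampled, then $\theta'=\theta$ and the index $j$ does not exist, so $\mu(C')\le32K$. Otherwise let $v_i$ be the first sampled vertex. Then $y=v_i$, $\mu(C')=s_{i-1}\le32K$ and $\mu(C')+\mu(y)=s_i\ge K$. In both cases the trial is accepted unless the scan aborts. Step~2 of the scan needs at most $\sum_{v\in C'}\alpha_v\tau_v$ probes. By Lemma~\ref{lem:probe}, the expectation of this sum over $g$ is at most $13D\mu(C')\le416KD$. By Markov's inequality the scan aborts with probability less than $1/4$.
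\end{proof}

\subsection{Storing a List}\label{sec:store}

Now fix the $\theta'$ and $g$ of the accepted trial. They go into the record of $W'$, together with the range of recent blocks and $O(1)$ lengths and pointers. The list $L(W')$ consists of the inherited vertices, in the order they have in $L(W)$, followed by the new vertices.

\myparagraph{New vertices}
We have $O(1)$ bits for each new vertex. This is enough to identify the block that contains its witness, but not the position within the block. We could search the block for witnesses again. However, the block may contain $D$ active edges with long probe sequences, and then one lookup could take on the order of $D^2$ reads. We therefore split each block into a number of parts proportional to the work of searching it.

For a recent block $B$, let $x_B$ be the number of probes that step~2 of the scan makes for the edges of $B$, and let $q_B=1+\lfloor x_B/D\rfloor$. The edge at offset $i$ of $B$ gets the color $h(i)\bmod q_B$, where $h$ is the hash function drawn once in Algorithm~\ref{alg:main}. A \defn{cell} is a pair of a recent block and one of its $q_B$ colors, and it contains the edges of that block and color. Since the scan did not abort, there are at most $\beta+2000K$ cells. We order the cells by block and then by color. We order the new vertices by the cell of their witness and then by its offset. Using Lemma~\ref{lem:packed}(a) we store two sequences: the number $q_B$ for each recent block, and the number of witnesses in each cell.

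\begin{lemma}\label{lem:new}
The two sequences can be stored with $O((K+\beta)D)$ reads and $O(1+(K+\beta)/\log n)$ writes. Every fixed new vertex $v$ can then be recovered from its position in the list in $O(\mu(v)D)$ reads, in expectation over $h$.
\end{lemma}
\begin{proof}
We handle the recent blocks in order. Computing $x_B$ takes $O(D+x_B)$ reads. We then go through the block once for each color, running the probe sequences only for the active edges of that color, and count the witnesses. This takes $O(q_BD+x_B)=O(D+x_B)$ reads. The sum over all recent blocks is $O((K+\beta)D)$. Both sequences have length and sum $O(K+\beta)$, which gives the number of writes.

To recover the $j$-th new vertex, query the second sequence with $j$. This returns the index of a cell and the rank of the desired witness within the cell. Query the first sequence with the index of the cell. This returns the block $B$, the color and $q_B$. Now go through $B$ and run the probe sequence for each active edge of this color, until the witness of the desired rank is found. As noted above, activity does not change over time, so this finds the right edge.

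Let $e$ be the witness of $v$. Testing $e$ itself takes $\tau_v\le2\mu(v)D$ probes. Any other edge of $B$ has the same color as $e$ with probability at most $\lceil P/q_B\rceil/P\le1/q_B+1/P$. The expected number of probes for the other edges is thus at most $x_B/q_B+x_B/P\le D+250D$, where we used $x_B\le2000KD$ and $P\ge8K$.
\end{proof}

\myparagraph{Inherited vertices}
The positions in $L(W)$ of the inherited vertices form an increasing sequence, which we store with Lemma~\ref{lem:packed}(b). To recover a vertex we follow these positions up the tree, until we reach the root or a window in which the vertex is new. This may take $\log T$ steps, so we add longer jumps in the manner of~\cite{Chazelle88,CLP11}.

Let $r=\lceil1/\eps\rceil$ and $\rho=\max\{2,\lceil(\log T)^{1/r}\rceil\}$. The \defn{spans} are $1,\rho,\dots,\rho^{r-1}$. Suppose that $W'$ has depth $\ell\ge1$ and that $z\le\ell$. By induction on $z$, the vertices of $L(W')$ that are inherited through $z$ consecutive levels form a prefix of $L(W')$, and their positions in the list $z$ levels higher are increasing. We call this sequence of positions the \defn{$z$-map} of $W'$. We store the $z$-map and its length for every span $z$ that divides $\ell$.

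\begin{lemma}\label{lem:jump}
Over the whole run, storing the maps takes one pass per window, $O((m+n)\log n)$ other reads, and $O(n)$ writes. Given a position in a current list, the maps lead in $O(\log^\eps n)$ reads to the position of the same vertex in the root's list or in a list in which it is new.
\end{lemma}
\begin{proof}
The $1$-map is produced by repeating step~1 of the scan, with one pass and $O(KD)$ other reads. For $z>1$, we follow $1$-maps for $z$ levels from the positions $1,2,\dots$ of $L(W')$ until this first fails, using $O(Kz)$ reads. A $z$-map has at most $32K$ terms, and the list it points into has at most $32K\cdot2^z$ entries. By Lemma~\ref{lem:packed}(b), it takes $O(1+Kz/\log n)$ writes. The windows of one depth have total length $T$, and at most $(\log T)/z$ depths store a $z$-map. So for each span the terms $Kz$ sum to $O(T\log T)$. There are $r=O(1)$ spans and fewer than $2T$ windows, which proves the first claim.

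For a lookup, always apply the stored map of largest span whose domain contains the current position. Let $\ell_0$ be the depth at which the chain of inheritance ends. At depth $\ell>\ell_0$ this rule uses the largest span $z$ with $z\mid\ell$ and $z\le\ell-\ell_0$. As long as the second condition does not affect the choice, the spans used never decrease. In this phase a span $z<\rho^{r-1}$ is used fewer than $\rho$ times before the depth becomes a multiple of $\rho z$. The span $\rho^{r-1}$ is used at most $(\log T)/\rho^{r-1}\le\rho$ times. At the first step where the second condition matters, the depth is a multiple of $\rho z$ and $\ell-\ell_0<\rho z$. From then on the steps follow the base-$\rho$ expansion of $\ell-\ell_0$, and each span is again used fewer than $\rho$ times. Altogether there are at most $2r\rho=O(\log^\eps n)$ steps, each taking $O(r)$ reads.
\end{proof}

A lookup uses only the records of the window and its ancestors, all of which are current. It ends with at most one application of Lemma~\ref{lem:new}, which does not look into any other list. Thus lookups need only $O(1)$ words of small memory and make no writes.

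\subsection{Analysis}\label{sec:analysis}

We can now add up the costs.

\begin{theorem}\label{thm:main}
For every fixed $\eps>0$, Algorithm~\ref{alg:main} computes all distances from $s$ and a shortest-path tree on the ARAM with $M=O(1)$. It makes $O(n)$ writes in the worst case and $O(m\log n+n\log^{1+\eps}n)$ reads in expectation.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:trial} and induction, every window receives a good threshold and the corresponding list. By Lemma~\ref{lem:leaf}, every free slot settles the vertex that Dijkstra's algorithm would settle. Hence the output is correct for all random choices.

The prime, the shared tables, the root's list, the block array and the per-vertex and per-slot values take $O(n)$ writes. Trials and lookups make no writes. The maps take $O(n)$ writes by Lemma~\ref{lem:jump}. By Lemma~\ref{lem:new}, the remaining writes number $O(1+(K+\beta)/\log n)$ per window. There are fewer than $2T$ windows, and $K+\beta$ sums to at most $T+2n$ at each of the $\log T$ depths. The total is $O(n)$.

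For the reads, first fix the functions $f$ and $g$ of all trials. They determine the outcome of every trial, the set of vertices in every list, all witnesses, and the numbers $x_B$. None of these depends on $h$, which affects only the order within the lists and the cost of lookups. In particular, for each vertex $v$ of a list $L(W)$, the window at which its chain of inheritance ends does not depend on $h$. By Lemmas~\ref{lem:new} and~\ref{lem:jump}, retrieving $v$ takes $O(\mu(v)D+\log^\eps n)$ reads in expectation over $h$. A pass retrieves each vertex once, so for a window of length $O(K)$ it takes $O(KD+K\log^\eps n)$ expected reads. The same bound covers the work at a leaf.

Now average over the functions $f$ and $g$. By Lemma~\ref{lem:trial} a window needs at most $8/3$ trials in expectation. Apart from the maps, a window therefore takes $O((K+\beta)D+K\log^\eps n)$ expected reads. This sums to $O(nD+n\log^\eps n)$ at each depth. Multiplying by $\log T$ and adding the cost of the maps gives the stated bound.
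\end{proof}

The proof uses the form of an offer only to conclude that Dijkstra's algorithm finds shortest paths. Otherwise it needs only that an offer can be computed in $O(1)$ reads from the edge and the label of its settled tail. Replacing $d(u)+w(u,v)$ by $w(u,v)$ or by $\max\{d(u),w(u,v)\}$ gives the following.

\begin{corollary}
Prim's algorithm and the priority-first search for bottleneck paths can be run within the bounds of Theorem~\ref{thm:main}.
\end{corollary}

\section{A Deterministic Algorithm}\label{sec:det}

Algorithm~\ref{alg:main} uses randomness to choose witnesses, to choose thresholds, and to form cells. In this section we replace all three uses. We assume that every in-array is sorted by tail, so that a binary search finds the position of a given edge in it, and that $M=\Theta(\log n)$ with a large enough constant. The notation is that of Section~\ref{sec:threshold}.

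\myparagraph{Witnesses}
The witness of $v$ is now the first active edge of its in-array. To test an active recent edge, we find its position and walk toward the front until we meet another active edge or run out of entries. The edge is the witness exactly in the second case. The walks for different active edges into $v$ inspect disjoint sets of entries, so their total length is at most $\mathrm{indeg}(v)\le\mu(v)D$. We abort step~2 of the scan when the total length of all walks exceeds $32KD$, which proves that $\mu(C')>32K$. A scan therefore decides whether $\theta'$ is \defn{feasible}, meaning $\mu(C_b(\theta'))\le32K$. It takes one pass and $O(KD+\beta D\log n)$ other reads.

\myparagraph{Thresholds}
If $\theta$ is feasible, it is good for $W'$ by Lemma~\ref{lem:window}(a). Otherwise, let $Y$ be the sequence of the keys $\key_b(v)$ of the unsettled $v\in L(W)$, followed by the offers below $\theta$ of the recent edges with unsettled heads. It has $O(K+\beta D)$ terms and can be generated with one pass and $O((K+\beta)D)$ other reads. By Lemma~\ref{lem:window}(b), it contains every key of $F_b$ that is below $\theta$. In particular $C_b(\min Y)=\emptyset$, so $\min Y$ is feasible.

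We search $Y$ with a feasible value $\theta_0$ and an infeasible value $\theta_1$, initially $\min Y$ and $\theta$. While $Y$ has terms strictly between them, we pick an approximate median of these terms, test it with a scan, and replace $\theta_0$ or $\theta_1$ by it. For the median we use the deterministic summary of Greenwald and Khanna~\cite{GK01}. It reads $N$ items once, keeps $O(\log N)$ words, and returns an item whose rank is within $N/4$ of $\lceil N/2\rceil$. A direct implementation spends $O(\log^2N)$ steps per item. The summary fits in the small memory, so the search makes no writes.

Each round leaves at most $3/4$ of the remaining terms, so there are $O(\log n)$ rounds. At the end no key lies strictly between $\theta_0$ and $\theta_1$. Hence $R_b(\theta_0)\ge\mu(C_b(\theta_1))>32K$, and $\theta_0$ is good for $W'$.

\myparagraph{Lists}
For the inherited vertices we store only the $1$-map. The new vertices are ordered as step~2 of the scan finds them. Charge each recent edge $1$ plus the length of its walk, if it has one. The total charge is at most $\beta D+32KD$. Go through the recent edges in order and end a \defn{segment} as soon as its charge reaches $D\log n$. For each segment, store its first edge and the number of new vertices found before it. This takes $O(1+(K+\beta)/\log n)$ writes.

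To recover a new vertex $v$, find its segment by binary search and repeat step~2 from the start of the segment up to the witness of $v$. The edges before the witness have total charge less than $D\log n$, and each needs at most one binary search in an in-array. The lookup therefore takes $O(D\log^2n+\mu(v)D)$ reads. This also covers the $O(\log n)$ steps through the $1$-maps.

\begin{theorem}\label{thm:det}
If the in-arrays are sorted by tail, then all distances from $s$ and a shortest-path tree can be computed deterministically with $O(n)$ writes and $O((m+n)\log^4n)$ reads on the ARAM with $M=O(\log n)$.
\end{theorem}
\begin{proof}
Correctness and the number of writes follow as in Theorem~\ref{thm:main}. A pass takes $O(KD\log^2n)$ reads. One round of the search, including the summary and the scan, takes $O((K+\beta)D\log^2n)$ reads, and so does storing the list. A window has $O(\log n)$ rounds. Since $K+\beta$ sums to $O(n\log n)$ over all windows, the total is $O(nD\log^4n)$.
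\end{proof}

\section{Using Only Outgoing Edges}\label{sec:out}

Building in-arrays takes $\Theta(m)$ writes, so the preceding algorithms do not apply to a directed graph that is given by its out-arrays alone. For this case we store the lists explicitly, with their keys. We also give the tree of windows a branching factor $k$, which reduces the number of times an edge is read.

For a collection $Y$ of offers, let $\best_j(Y)$ be obtained by keeping the least offer for each head and then the $j$ least of these, or all of them if there are fewer. This is the problem of finding smallest values of different types from~\cite{DHHM06}. We solve it with few writes by looking at a random sample first. The proof is a standard backwards analysis~\cite{Clarkson95,Seidel93}.

\begin{lemma}\label{lem:select}
Suppose that $Y$ is given as $Q$ positions, each empty or holding an offer, and each accessible in $O(1)$ reads. Then $\best_j(Y)$ can be computed with $O(Q+j)$ reads and $O(j\log(2+Q/j))$ writes in expectation, using an array of $n$ words that is initialized once for all calls.
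\end{lemma}
\begin{proof}
We process offers one at a time, keeping a bound $\lambda$, initially $\infty$, and a buffer. The buffer holds the least processed offer of every head for which that offer is at most $\lambda$. The array gives the place of each head in the buffer. A stale place is recognized by checking the head stored there. An offer below $\lambda$ is \emph{stored} if its head is absent or has a larger offer in the buffer. When the buffer reaches $2j$ entries, we set $\lambda$ to the $j$-th least and discard the larger ones, by linear-time selection~\cite{BFPRT73}. This costs $O(1)$ amortized reads and writes per stored offer.

We first process $Q$ positions drawn independently and uniformly, and then all $Q$ positions in order. At the end the buffer contains $\best_j(Y)$, and one more selection extracts it.

A stored offer has not been processed before, and it belongs to $\best_{2j}$ of the offers processed so far, itself included. Among $i$ draws, at most $2j$ yield an offer that occurs only once and belongs to $\best_{2j}$ of the $i$ draws. By symmetry, the $i$-th draw is such a draw with probability at most $2j/i$. The first phase thus stores at most $\sum_{i\le Q}\min\{1,2j/i\}=O(j\log(2+Q/j))$ offers in expectation.

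Let $S$ be the sample. Removing other offers from a collection cannot remove an offer from $\best_{2j}$. So an offer $e$ that is stored in the second phase satisfies $e\notin S$ and $e\in\best_{2j}(S\cup\{e\})$. A further random draw would have this property with probability at most $2j/(Q+1)$. Hence the expected number of positions with the property is at most $2j$. Finally, $j\log(2+Q/j)=O(Q+j)$, which gives the bound on the reads.
\end{proof}

In this section every slot is free, so at most $n$ slots are used. The root window has as its length the least power of $k$ that is at least $n$, and every window of length $K>1$ has $k$ children of length $K/k$. Consider a current window $[a,a+K)$ whose current child begins at $b$. We maintain that its list holds the $a+K-b$ least keys of $F_b$, or all of them if there are fewer.

The root starts with the offers of the edges leaving $s$. When a child begins, it takes the $K/k$ least entries of its parent's list. The list of a leaf thus holds the least key, or is empty if the frontier is. When a child ends at $b'=b+K/k<a+K$, we \defn{update} the list of the parent. Let $Y$ consist of the entries of this list and the offers of the edges leaving the vertices settled in $[b,b')$, omitting all offers to settled heads. The new list is $\best_j(Y)$ for $j=\min\{a+K-b',n\}$. We compute it with Lemma~\ref{lem:select}, treating each block of a newly settled vertex as $D$ positions.

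\begin{theorem}\label{thm:out}
For every integer $2\le k\le n$, all distances from $s$ and a shortest-path tree can be computed from the out-arrays alone, on the ARAM with $M=O(1)$, using
\[
O\big((m+kn)\log_kn\big)\ \text{ reads and }\ O\Big(kn\log\Big(2+\frac m{kn}\Big)\log_kn\Big)\ \text{ writes}
\]
in expectation.
\end{theorem}
\begin{proof}
We first check that an update preserves the invariant. Every offer in $Y$ goes to a vertex of $F_{b'}$ and is at least its key at $b'$. It therefore suffices to show that $Y$ contains $\key_{b'}(v)$ whenever this is among the $j$ least keys of $F_{b'}$. This is clear if the key comes from a vertex settled in $[b,b')$. Otherwise $\key_{b'}(v)=\key_b(v)$. If this key were missing from the old list, then $a+K-b$ vertices would have had smaller keys at $b$. At least $a+K-b'\ge j$ of them remain at $b'$, with keys no larger than before, which is a contradiction.

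Now fix a depth whose windows have length $K>1$, and let $K^*=\min\{K,n\}$. The lists at this depth have at most $K^*$ entries. There are $N\le kn/K$ updates, and at most $kn/K+1$ children begin. Starting a child takes $O(K^*)$ reads and writes, for a total of $O(kn)$. Every block takes part in at most one update at this depth. So the numbers of positions $Q_1,\dots,Q_N$ in the updates sum to at most $kn+2nD$, and the updates take $O(m+kn)$ expected reads.

The function $x\log(2+Q/x)$ is increasing in $x$ and concave in $Q$, and $NK^*\le kn$. Up to a constant factor, the expected number of writes in the updates is thus at most
\[
\sum_{i=1}^NK^*\log\Big(2+\frac{Q_i}{K^*}\Big)\le kn\log\Big(2+\frac{kn+2nD}{kn}\Big)=O\Big(kn\log\Big(2+\frac m{kn}\Big)\Big).
\]
There are $\lceil\log_kn\rceil$ such depths.
\end{proof}

Taking $k=2$ gives $O((m+n)\log n)$ reads and $O(n\log n\log(2+m/n))$ writes. Taking $k=\lceil n^{\eps/2}\rceil$ for $0<\eps<1$ gives $O(m+n^{1+\eps/2})$ reads and $O(n^{1+\eps/2}\log n)$ writes, and hence the following.

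\begin{corollary}\label{cor:dense}
For every fixed $\eps>0$, if $m\ge\omega n^{1+\eps}$, then single-source shortest paths can be computed from the out-arrays with expected ARAM cost $O(m)$, the same as for reading the input.
\end{corollary}

\section{Conclusion}\label{sec:conclusion}

We have shown that the writes of Dijkstra's algorithm can be reduced to $O(1)$ per vertex while the reads stay near-linear, with only a constant amount of symmetric memory. Thus $\Theta(m)$ updates to a priority queue are not an inherent cost of priority-first search. We have also given a deterministic variant, and a trade-off that needs only outgoing edges and has linear total cost on dense graphs. Several questions remain. We do not know whether $O(n)$ writes and near-linear reads are possible for directed graphs without in-arrays, or deterministically with $M=O(1)$. It is also open whether the logarithmic factor on $m$ can be removed while keeping $O(n)$ writes.

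\end{document}
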